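# A short proof of the Ma–Ning stability theorem for the circumference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ning described the 2-connected graphs of given order, circumference and minimum degree that have nearly the maximum number of edges. We give a short proof of their theorem, in its stronger closure form, using no outside result except Menger's theorem. The main step is a single rotation argument that controls all the edges outside a longest cycle. We also correct the statement for minimum degree three and odd circumference.

## 1. Introduction

Graphs are finite and simple. Throughout, $t=\lfloor c/2\rfloor$.

Let $W_{n,k,c}$ be the $n$-vertex graph obtained from $K_{c-k+1}$ by adding independent vertices, each joined to the same $k$ vertices of the clique. Its number of edges is
$$f(n,k,c)=\binom{c-k+1}{2}+k(n-c+k-1),$$
which is convex in $k$. Let $Z_{n,k,c}$ be the $n$-vertex union of one $K_{c-k+1}$ and copies of $K_{k+1}$, where any two of these cliques meet in the same two vertices.

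For odd $c$ we need two families of $n$-vertex graphs. Start with a clique $A$ of size $t$, completely joined to an independent set $I$.

- A member of $\mathcal X_{n,c}$ is obtained by adding one or more vertices, all with the same neighbourhood, which consists of one vertex of $A$ and one of $I$.
- A member of $\mathcal Y_{n,c}$ is obtained by fixing distinct $a,b\in A$ and adding at least two disjoint *$\{a,b\}$-feasible stars*. Such a star has at least two vertices, and its outside neighbourhood is $\{a,b\}$. If it has at least three vertices, then its leaves have degree 2 and a common neighbour in $\{a,b\}$.

Let $\mathcal Y^*_{n,c}$ consist of the members of $\mathcal Y_{n,c}$ in which every star is an edge completely joined to $\{a,b\}$.

Let $C$ be a cycle of length $c$ in $G$. Starting from $G[V(C)]$, repeatedly join two nonadjacent vertices whose degrees in the current $c$-vertex graph sum to at least $c+1$, until no such pair remains. Call the result $F$. The *$C$-closure* of $G$ is $\overline G=G\cup F$.

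**Theorem.** *Let $k\ge2$, and let $G$ be a 2-connected graph on $n$ vertices with $\delta(G)\ge k$. Let $C$ be a longest cycle of $G$, of length $c$, where $10\le c\le n-1$. If*
$$e(G)>\max\{f(n,k+1,c),\ f(n,t-1,c)\},$$
*then one of the following holds.*

- **(a)** $\overline G=W_{n,k,c}$.
- **(b)** $G\subseteq W_{n,t,c}$.
- **(c)** *$c$ is odd, and either $k=2$ and $G$ is a subgraph of a member of $\mathcal X_{n,c}\cup\mathcal Y_{n,c}$, or $k=3$ and $G$ is a subgraph of a member of $\mathcal Y^*_{n,c}$.*
- **(d)** *$k\ge3$ and $\overline G=Z_{n,k,c}$.*

Apart from the correction below, this is Theorem 1.9 of Ma and Ning [11]. Since $G\subseteq\overline G$, it implies their main result, Theorem 1.7.

### A necessary correction

In [11], alternative (c) is restricted to $k=2$, on the ground that every member of $\mathcal X_{n,c}\cup\mathcal Y_{n,c}$ has a vertex of degree 2. However, the members of $\mathcal Y^*_{n,c}$ have minimum degree 3, and they cannot be omitted. (Chen and Ning [2, Lemma 4.3] use the correct degree bound.)

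To see this, take $k=3$ and let $G\in\mathcal Y^*_{23,11}$ have two stars. This graph is 2-connected. A cycle meeting both stars has at most 6 vertices. Any other cycle has at most 5 vertices in $A$ and at most 6 outside $A$, and length 11 is attained. Also
$$e(G)=90>88=f(23,4,11).$$
The graphs $W_{23,3,11}$ and $Z_{23,3,11}$ have only 78 and 71 edges. An embedding of $G$ in $W_{23,5,11}$ would have to send $A$ to the five universal vertices. Deleting those leaves one edge, whereas $G-A$ has two. So (a), (b) and (d) all fail.

### Previous work and what is new

Kopylov [10] sharpened the Erdős–Gallai theorem [5] by showing that a 2-connected graph of circumference $c<n$ has at most $\max\{f(n,2,c),f(n,t,c)\}$ edges. Füredi, Kostochka, Luo and Verstraëte [8, 9] proved the stability theorem for $k=2$, and Ma and Ning [11] treated general $k$.

The proof in [11] takes up most of a 43-page paper. It uses Fan's theorems on long paths and cycles [6], the edge-switching method of Fan, Lv and Wang [7], Chvátal's degree condition [3], and two analyses of end-blocks. Ma and Yuan [12] later developed another route to results of [8, 9, 11], which also counts cliques. It rests on a lengthy classification of the near-extremal configurations in Pósa's lemma. Related classifications under degree conditions appear in [13, 15].

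The proof below needs none of these results. Its new ingredients are Lemmas 2 and 3. They show that a connected set outside $C$ either has a vertex of small degree, or is a clique whose vertices have identical neighbours on $C$. This one fact gives both edge bounds that we need, and it also identifies $W_{n,k,c}$ and $Z_{n,k,c}$. It takes over the work of Theorem 3.2 and Lemmas 4.3 and 4.4 of [11]. A count of universal vertices replaces the case analysis in their Lemma 4.2.

From [11] we keep the $C$-closure, which is based on Bondy and Chvátal [1], and the plan of counting edges inside and outside $V(C)$ separately. Lemmas 1 and 5 are essentially their Lemmas 2.6 and 3.3, and both are proved in full here. The clique count in Lemma 2 is related to their Lemma 2.5. Taking a longest path that leaves a longest cycle is an idea of Dirac [4], and the rotations are Pósa's [14].

## 2. The graph outside a longest cycle

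From now on, $G$ is 2-connected and $C$ is an oriented longest cycle of length $c$, where $10\le c<n$. We also write $C$ for $V(C)$. Let $F$ be as above, so nonadjacent vertices of $F$ have degree sum at most $c$. Fix a maximum clique $K$ of $F$, and put
$$S=C\setminus K,\qquad s=|S|+1,\qquad d=\min\{s,t\}.$$

We use Menger's theorem in the following form: any two vertex sets of $G$, each of size at least two, are joined by two disjoint paths. In particular:

**(M)** If $|X|\ge2$ and $R$ is a component of $G-X$ with $|R|\ge2$, then two disjoint edges join $R$ to $X$.

A *$p$-ear* is a path of $G$ with distinct ends on $C$ and with $p\ge1$ inner vertices, all off $C$. Ears exist because $c<n$. For $w\in B\subseteq C$, the *gap of $B$ after $w$* consists of the vertices strictly between $w$ and the next vertex of $B$.

**Lemma 1.** *If a $p$-ear joins $x$ and $y$, then every $x$–$y$ path in $F$ misses at least $p$ vertices of $F$.*

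*Proof.* This holds for paths in $G[C]$, since $C$ is longest. It remains to show that a closure step, from $H$ to $H+uv$, creates no longer $x$–$y$ path.

Let $w_1\dots w_m$ be an $x$–$y$ path in $H+uv$, with $u=w_j$ and $v=w_{j+1}$. If $u$ and $v$ have a common neighbour off the path, insert it between them. Otherwise their numbers of $H$-neighbours on the path sum to at least $m+1$. Then the sets
$$\{i:uw_i\in E(H)\}\quad\text{and}\quad\{i:vw_{i+1}\in E(H)\},\qquad 1\le i<m,$$
have total size at least $m-1$. Neither contains $j$, so they share an index $i$. Replacing $uv$ and $w_iw_{i+1}$ by $uw_i$ and $vw_{i+1}$ gives an equally long $x$–$y$ path in $H$. ∎

We use two consequences. Suppose a $p$-ear joins $w,w'\in B$. If $w$ and $w'$ are consecutive in $B$, then the gap between them has at least $p$ vertices. In general, if the $i$th vertex $v$ of the gap after $w$ is adjacent in $F$ to the $j$th vertex $v'$ of the gap after $w'$, then
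$$(i-1)+(j-1)\ge p. \tag{1}$$
Indeed, go backwards from $w$ to $v'$, cross to $v$, and go forwards to $w'$. This path misses exactly $i+j-2$ vertices. The same argument applies with any Hamilton cycle of $F$ in place of $C$.

A *broom* is a path $xq_1\dots q_p$ of $G$, with $p\ge1$, $x\in C$ and all $q_i\notin C$, together with a nonempty set $N\subseteq C\setminus\{x\}$ of neighbours of $q_p$. Its *weight* is $p+|N|$ and its *base* is $B=N\cup\{x\}$. Thus a $p$-ear is a broom of weight $p+1$.

**Lemma 2.** *Every broom has weight at most $d$. In particular, $d\ge2$. If a broom has weight $s$, then its base $B$ lies in $K$, and all gaps of $B$ but at most one lie in $S$.*

*Proof.* Any two vertices of $N$ are joined by a 1-ear, and $x$ is joined to each of them by a $p$-ear. So all gaps of $B$ are nonempty, and the two gaps next to $x$ have at least $p$ vertices each. Hence
$$c\ge |B|+2p+(|B|-2)=2(p+|N|),$$
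and the weight is at most $t$.

For $w\in B$, let $\ell(w)$ be the number of consecutive vertices of $S$ at the start of the gap after $w$. Since $K$ is a clique, (1) gives two facts:

- At most one $w\in B$ has $\ell(w)=0$.
- If $w\in N$ and the gaps after $x$ and $w$ both meet $K$, then $\ell(x)+\ell(w)\ge p$.

Choose $w\in N$ with $\ell(w)=0$ if possible. Otherwise let $w$ be the vertex of $B$ preceding $x$. If the gap after $x$ or after $w$ misses $K$, then that gap is next to $x$, so it has at least $p$ vertices. Thus $\ell(x)+\ell(w)\ge p$ in every case. The other vertices of $N$ have $\ell\ge1$, so
$$s-1=|S|\ge\sum_{v\in B}\ell(v)\ge p+|N|-1.$$
The weight is therefore at most $s$.

If equality holds, the sum counts every vertex of $S$. So $B\subseteq K$, and $S$ meets each gap in an initial segment. Reversing the orientation shows that $S$ also meets each gap in a final segment. Hence every gap with $\ell>0$ lies in $S$. ∎

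**Lemma 3.** *Let $U$ be a nonempty set of vertices off $C$, with $G[U]$ connected. Suppose every vertex of $U$ has at least $d$ neighbours in $U\cup C$. Then $U$ is a clique, and all its vertices have the same set $B$ of neighbours on $C$. Moreover, $|B|\ge2$ and $|U|+|B|=d+1$.*

*Proof.* Call a path $xq_1\dots q_p$ a *tail* if $x\in C$, all $q_i\notin C$, and $q_p\in U$. Let $Q=xq_1\dots q_p$ be any longest tail, and put $z=q_p$. All neighbours of $z$ in $U$ lie on $Q$. Let $N$ be the set of neighbours of $z$ in $C\setminus\{x\}$.

Suppose first that $N=\emptyset$. Then $z$ has at least $d\ge2$ neighbours on $Q$. Let $w$ be the first of them, and let $D$ be the cycle $wQzw$. Take two disjoint paths from $C$ to $D$, each meeting $C$ only at its start and $D$ only at its end. We may assume that one ends at $w$: if neither does, follow $Q$ backwards from $w$ until it first meets $C$ or one of the paths, and reroute one path along this segment.

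Let the other path end at $w'$, and let $w''$ be the last neighbour of $z$ strictly before $w'$ on $Q$. Follow $Q$ from $w$ to $w''$, jump to $z$, and follow $Q$ backwards to $w'$. This path contains $z$ and all its neighbours on $Q$. With the two paths from $C$, it forms an ear with at least $d$ inner vertices, contrary to Lemma 2.

So $N\ne\emptyset$, and $Q$ and $N$ form a broom. Lemma 2 gives
$$d\le |N_G(z)\cap(U\cup C)|\le p+|N|\le d.$$
Equality forces all the $q_i$ to lie in $U$. It also shows that *the last vertex of any longest tail is adjacent to all the other vertices of that tail.*

For each $i$, the rotation $xq_1\dots q_{i-1}q_pq_{p-1}\dots q_i$ is therefore a longest tail ending at $q_i$. Hence $\{q_1,\dots,q_p\}$ is a clique with no further neighbours in $U$, so it equals $U$.

Finally, let $q,q'\in U$ be distinct, and let $x'\in C$ be adjacent to $q$. There is a longest tail $x'q\dots q'$, so $x'$ is also adjacent to $q'$. Thus all vertices of $U$ have the neighbourhood $B=N\cup\{x\}$ on $C$, and $|U|+|B|=d+1$. ∎

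**Lemma 4.** *If no vertex off $C$ has $t$ neighbours on $C$, then at most $\min\{s,t-1\}(n-c)$ edges have an end off $C$.*

*Proof.* Put $\rho=\min\{s,t-1\}$. For a set $U$ of vertices off $C$, let $m(U)$ count the edges of $G[U\cup C]$ that meet $U$. Suppose the lemma fails, and take a minimal $U$ with $m(U)>\rho|U|$.

By minimality, $G[U]$ is connected, and each vertex of $U$ has at least $\rho+1\ge d$ neighbours in $U\cup C$. By Lemma 3, $U$ is a clique and each of these degrees equals $d$. So $d=\rho+1$, which forces $d=t$. With $p=|U|$, we get
$$pt-\binom p2=m(U)>(t-1)p,$$
so $p\le2$. The hypothesis excludes $p=1$. If $p=2$, the two vertices have $t-1$ common neighbours on $C$, and any two of these are joined by a 2-ear. Then $c\ge3(t-1)\ge2t+2$, because $t\ge5$. This is a contradiction. ∎

## 3. A vertex with $t$ neighbours on the cycle

**Lemma 5.** *Suppose a vertex $u\notin C$ has $t$ neighbours on $C$. Then either $G\subseteq W_{n,t,c}$, or $c$ is odd and $G$ is a subgraph of a member of $\mathcal X_{n,c}\cup\mathcal Y_{n,c}$.*

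*Proof.* Let $A$ be the set of these neighbours. Its gaps are nonempty, so each is a single vertex, except that one gap has two vertices when $c$ is odd. In that case write $C=\dots a\,y\,z\,b\dots$, with $a,b\in A$. For even $c$, all options below that involve $a,y,z,b$ are absent.

The vertex $u$ has no neighbour off $C$. Otherwise, since $u$ is not a cut vertex, there is a path $xq_1\dots q_p$ meeting $C$ only in $x$, with $q_p=u$ and $p\ge2$. Together with $A\setminus\{x\}$, it is a broom of weight greater than $t$.

For $v\in C$, let $v^*$ be the first vertex of $A$ strictly after $v$. Let $g^+(v)$ count the vertices strictly between $v$ and $v^*$, and define $g^-(v)$ likewise in the reverse direction. The values are:

| $v$ | one-vertex gap | $A\setminus\{a,b\}$ | $a$ | $y$ | $z$ | $b$ |
|---|---|---|---|---|---|---|
| $g^+(v)$ | 0 | 1 | 2 | 1 | 0 | 1 |
| $g^-(v)$ | 0 | 1 | 1 | 0 | 1 | 2 |

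We claim that if $v,w\in C$ are joined by a $p$-ear, or by an edge of $G$ (with $p=0$), then
$$g^+(v)+g^+(w)\ge p+1\quad\text{and}\quad g^-(v)+g^-(w)\ge p+1. \tag{2}$$
An ear through $u$ has $p=1$ and ends in $A$, so we may assume that $u$ is not used. By symmetry it suffices to treat $g^+$.

If $v^*\ne w^*$, follow the ear or edge from $v$ to $w$, go backwards along $C$ to $v^*$, pass through $u$ to $w^*$, and go forwards to $v$. This cycle has length $c+p+1-g^+(v)-g^+(w)$, which is at most $c$. If $v^*=w^*$, we may assume that $w$ lies between $v$ and $v^*$. At least $p$ vertices lie between $v$ and $w$, so $g^+(v)\ge p+1$. This proves (2).

From (2) and the table we read off:

- **(i)** The only possible edge of $G[C]-A$ is $yz$.
- **(ii)** The ends of an ear both lie in $A$, or they are $\{y,b\}$ or $\{a,z\}$.
- **(iii)** A $p$-ear with $p\ge2$ has $p=2$ and ends $a,b$.

These facts apply to every longest cycle that contains $A$ and avoids $u$.

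*Suppose first that every component of $G-C$ is a single vertex.* If all their neighbours lie in $A$, then (i) gives $G\subseteq W_{n,t,c}$. Otherwise, by (ii) and symmetry, some $v\notin C$ has neighbourhood $\{y,b\}$.

Replace $z$ by $v$ in $C$. By (ii), the only neighbours of $z$ on the new cycle are $y$ and $b$. A neighbour $v'$ of $z$ off the new cycle would have neighbourhood $\{a,z\}$, and the ear $yzv'a$ would violate (iii). So $z$ also has neighbourhood $\{y,b\}$. Deleting $A$ and all vertices with this neighbourhood leaves an independent set containing $y$. Hence $G$ is a subgraph of a member of $\mathcal X_{n,c}$.

*Now suppose that $G-C$ has a component with at least two vertices.* Let $R$ be any such component. By (M) and (iii), $c$ is odd and there is an ear $P=arr'b$ through $R$. A third neighbour of $R$ on $C$ would be an end of an ear with at least two inner vertices. So $R$ has outside neighbourhood $\{a,b\}$.

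Each component $T$ of $R-\{r,r'\}$ has at least two neighbours on $P$, including $r$ or $r'$. By (iii), no two of them are consecutive on $P$. So they are $\{r,b\}$ or $\{a,r'\}$, and $T$ is a single vertex by (M) and (iii).

Suppose such a vertex $v$ exists, say with neighbourhood $\{r,b\}$. Then $r'$ is not adjacent to $a$, and no vertex $v'\in R\setminus\{r,r'\}$ has neighbourhood $\{a,r'\}$. Otherwise $ar'rvb$ or $av'r'rvb$ would violate (iii). Thus $R$ is an $\{a,b\}$-feasible star. This is also true if $R=\{r,r'\}$.

Finally, replace $y,z$ in $C$ by $r,r'$. By (i) and (ii), the component of $G-A$ containing $yz$ is now a component outside the new cycle, so it too is an $\{a,b\}$-feasible star. Therefore $G-A$ consists of isolated vertices and at least two such stars, and $G$ is a subgraph of a member of $\mathcal Y_{n,c}$. ∎

Lemmas 4 and 5 together already prove the stability version of Bondy's theorem in [11, Theorem 1.12]: if more than $(t-1)(n-c)$ edges have an end off $C$, then the conclusion of Lemma 5 holds.

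## 4. Proof of the Theorem

Every member of $\mathcal X_{n,c}\cup\mathcal Y_{n,c}$ has minimum degree at most 3, with equality only in $\mathcal Y^*_{n,c}$. So if some vertex off $C$ has $t$ neighbours on $C$, Lemma 5 gives (b) or (c). Otherwise Lemma 4 gives
$$e(G)\le e(F)+\min\{s,t-1\}(n-c). \tag{3}$$

### Case 1: $s\le t-1$

Each vertex of $S$ has a non-neighbour in $K$, whose degree in $F$ is at least $c-s$. So the vertices of $S$ have degree at most $s$ in $F$. By (3),
$$e(G)\le\binom{c-s+1}{2}+s(s-1)+s(n-c)=f(n,s,c).$$
The hypothesis and the convexity of $f$ exclude $k+1\le s\le t-1$. Thus $d=s\le k$.

Lemma 3 now applies to every component $R$ of $G-C$. It shows that $R$ is a clique, say of size $p$, with a common neighbourhood $B$ on $C$, and that its vertices have degree $s$. Hence
$$k=s=p+|B|-1.$$

A Hamilton path of $R$ gives a broom of weight $s$ with base $B$. By Lemma 2, $B\subseteq K$ and at least $|B|-1$ gaps of $B$ lie in $S$. Any two vertices of $B$ are joined by a $p$-ear, so every gap has at least $p$ vertices. Therefore
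$$k-1=|S|\ge p(|B|-1)=k-1+(p-1)(|B|-2).$$
It follows that $p=1$ or $|B|=2$. Moreover, $S$ consists of exactly $|B|-1$ gaps of size $p$, and the remaining gap is $K\setminus B$.

In particular, $B$ is the set of vertices of $K$ that lie next to a vertex of $S$ on $C$. So $B$ and $p$ are the same for all components $R$.

No edge of $F$ joins two different gaps. If both gaps lie in $S$, then $|B|\ge3$ and $p=1$, and such an edge violates (1). If an edge joins $S$ to $v'\in K\setminus B$, reorder the gap $K\setminus B$ so that $v'$ comes first. This gives another Hamilton cycle of $F$, because $K$ is a clique. The edge now violates (1), with $i\le p$ and $j=1$.

Thus, in $\overline G$, each gap in $S$ and each component of $G-C$ is a set of $p$ vertices whose outside neighbours all lie in $B$. Since $\delta(\overline G)\ge k=p-1+|B|$, each of these sets is a clique completely joined to $B$. If $p=1$, this is (a). Otherwise $|B|=2$ and $k=p+1\ge3$, which is (d).

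### Case 2: $s\ge t$

We show that (b) holds. Write $c=2t+\varepsilon$ with $\varepsilon\in\{0,1\}$. All degrees in this case are taken in $F$. By (3) and the hypothesis,
$$e(F)>f(c,t-1,c). \tag{4}$$

Let $L$ be the set of vertices of degree greater than $t$. It is a clique of $F$, so $|L|\le|K|\le c-t+1$. Let $A\subseteq L$ be the set of vertices of degree $c-1$, and put $\alpha=|A|$.

**Step 1. Every vertex outside $A$ has degree at most $t+\varepsilon$.**

Otherwise some vertex has degree $c-r$ with $2\le r\le t-1$. Its $r-1$ non-neighbours have degree at most $r$. Extend them to a set of $t-1$ vertices outside $L$. Counting separately the edges that avoid this set and those that meet it gives
$$e(F)\le\binom{c-t+1}{2}+(r-1)r+(t-r)t=f(c,t,c)-(r-1)(t-r).$$
Here $(r-1)(t-r)\ge t-2$, while $f(c,t,c)-f(c,t-1,c)=t-3-\varepsilon$. This contradicts (4).

**Step 2. $\alpha\ge t-1$.**

By Step 1, $2e(F)\le ct+\varepsilon|L|+(t-1)\alpha$. Since $|L|\le t+2$, the assumption $\alpha\le t-2$ would give
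$$2e(F)\le3t^2-3t+2+\varepsilon(2t+2).$$
But $2f(c,t-1,c)=3t^2-3t+6+\varepsilon(2t+4)$, so this contradicts (4).

The remaining steps use the following observation.

**(T)** Let $x,y\in C$ be distinct. Given at most $\alpha-1$ disjoint paths in $F-A-\{x,y\}$, there is an $x$–$y$ path in $F$ containing all of them and all of $A$.

Indeed, list $A$ with $x$ first if $x\in A$, and with $y$ last if $y\in A$. Insert the given paths between consecutive terms. Then add $x$ and $y$ at the ends if necessary.

**Step 3. $\alpha=t$.**

Since $s\ge2$, the graph $F$ has two nonadjacent vertices. Their degree sum is at least $2\alpha$, so $\alpha\le t$.

Suppose $\alpha=t-1$. The graph $W_{c,t-1,c}$ has $t-1$ universal vertices and $3+3\varepsilon$ edges avoiding them. So (4) gives $e(F-A)\ge4+3\varepsilon$.

The graph $F-A$ has $t+1+\varepsilon$ vertices and maximum degree at most $1+\varepsilon$. Its vertices with two neighbours in $F-A$ lie in the clique $L$. Hence its components are paths and at most $\varepsilon$ cycles, and their number is at most
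$$(t+1+\varepsilon)-(4+3\varepsilon)+\varepsilon=t-3-\varepsilon.$$

Let $x,y$ be the ends of an ear. Deleting them from $F-A$ adds at most $2\varepsilon$ components. So $F-A-\{x,y\}$ is covered by at most $t-2=\alpha-1$ disjoint paths. By (T), $F$ has a Hamilton $x$–$y$ path, contrary to Lemma 1.

**Step 4. $G\subseteq W_{n,t,c}$.**

Now $F-A$ has $t+\varepsilon$ vertices and maximum degree at most $\varepsilon$, and its non-isolated vertices lie in the clique $L$. So it has at most $\varepsilon$ edges. If $\varepsilon=1$, it contains an edge of $C$, since it has more than half the vertices of $C$. Thus its components are $t-1$ single vertices and one $K_{1+\varepsilon}$.

Let a $p$-ear join $x$ and $y$, and suppose $x\notin A$. Then (T) gives a Hamilton $x$–$y$ path in $F$, unless $y\in A$ and $x$ lies on the edge $xx'$ of $F-A$. In that case, use the construction in (T) to join $x'$ to $y$ through $A$ and the $t-1$ single vertices, and put $x$ in front. Either way we contradict Lemma 1.

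So $x,y\in A$. Now (T) gives an $x$–$y$ path missing at most one vertex, and Lemma 1 gives $p=1$.

By (M), every component of $G-C$ is therefore a single vertex, and all its neighbours lie in $A$. So $G-A$ has at most $\varepsilon$ edges. As $|A|=t$, this means that $G\subseteq W_{n,t,c}$. ∎
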